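\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Gnp}{\mathcal G(n,p)}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\sgn}{\mathrm{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Exact Termination Time and Sharp Thresholds for\\ Asynchronous Majority Dynamics on Binomial Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In asynchronous majority dynamics, every agent holds a private signal that is correct with probability $\frac12+\delta$. Randomly selected agents announce the majority opinion of their neighbours, using their signals only to break ties. For constant $\delta$, Mohan and Pra{\l}at proved that a sparse connected $\Gnp$ reaches the correct consensus in $O(n\log^2n/\log\log n)$ steps. We show that, with high probability, it does so exactly when the last agent speaks for the first time. This holds already for the first connected graph of the random graph process, so both the time and the range are optimal. We also remove the assumption on $\delta$ once the degree is polylogarithmic. If $np\gg\log^2n$, consensus is reached at the same moment for every $\delta\ge0$. If $\log^4n\ll np\ll n$, it is correct with probability $\Phi(\kappa\delta/\sqrt p)+o(1)$ for an explicit constant $\kappa$. Finally, we identify the limiting outcome on dense graphs, and show that the threshold for a correct consensus on the giant component is $np=\frac12\log n+\frac32\log\log n$.
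\end{abstract}

\section{Introduction}

A large population can know the answer to a question even though each member is barely better informed than a coin. Whether this knowledge surfaces depends on how people talk. If they speak one at a time and repeat what they hear, then a few early voices may drown out everybody else.

Feldman, Immorlica, Lucier and Weinberg~\cite{FILW} introduced \emph{asynchronous majority dynamics} to capture this effect, and proved that good expanders of bounded degree learn the truth. Mohan and Pra{\l}at~\cite{MP} proved the same for sparse connected binomial random graphs, for signals of constant strength. They left open the duration of the process near the connectivity threshold, its behaviour at and below that threshold, and its outcome on dense graphs. We address these problems as parts of one question:
\begin{quote}
\emph{When exactly does a random network come to agree, and how likely is it to be right?}
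\end{quote}

\subsection{The Model}

Let $G$ be a graph on $n$ nodes. The correct opinion is $+1$ and the incorrect one is $-1$. The nodes have independent signals $X(v)\in\{\pm1\}$ with $\Prob(X(v)=1)=1/2+\delta$. We call $\delta\in[0,1/2]$ the \emph{bias} and allow it to depend on $n$. The public opinion of $v$ at time $t$ is $\sigma_t(v)\in\{-1,0,1\}$, where $0$ means that $v$ has not spoken, and $\sigma_0\equiv0$. At step $t\ge1$ an independent uniformly random node $v_t$ is selected and announces
\[
\sigma_t(v_t)=\sgn\Big(\sum_{u\sim v_t}\sigma_{t-1}(u)+\tfrac12X(v_t)\Big).
\]
All other opinions are unchanged. The \emph{termination time} $T$ is the last step at which an opinion changes. Let $\hat T$ be the first time by which every node has been selected. On every graph, $T\ge\hat T$.

\subsection{Our Results}

For constant $\delta>0$ and $p=o(1)$, it is shown in~\cite{MP} that $\Gnp$ asymptotically almost surely (a.a.s.) reaches the correct consensus if $np-\log n\to\infty$. The time bounds there are $T=\hat T$ for $np\gg\log n$, and $T=O(n\log^2n/\log\log n)$ in general. Our first theorem shows that the trivial lower bound is attained as soon as the graph is connected. Recall that the \emph{random graph process} adds the edges of $K_n$ one by one in a uniformly random order.

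\begin{theorem}\label{thm:main}
Fix $\delta\in(0,1/2)$. Let $G$ be either $\Gnp$ with $np-\log n\to\infty$ and $p=o(1)$, or the first connected graph of the random graph process. Then a.a.s.\ $T=\hat T$ and all nodes end with the correct opinion.
\end{theorem}

In particular, the coupon collector limit law gives $\Prob(T\le n\log n+xn)\to e^{-e^{-x}}$ for every real $x$.

Next we determine how weak the signals may be. Let $\Phi$ be the standard normal distribution function and $I_0,I_1$ the modified Bessel functions. Put
\[
\Lambda(s)=\exp\Big(\int_0^se^{-u}\big(I_0(u)+I_1(u)\big)\,du\Big),\qquad
\kappa=\frac{2\int_0^\infty e^{-s}I_0(s)\Lambda(s)^{-1}\,ds}{\big(\int_0^\infty\Lambda(s)^{-2}\,ds\big)^{1/2}}\approx1.8 .
\]

\begin{theorem}\label{thm:weak}
Suppose that $np-\log n\to\infty$ and $p=o(1)$. Let $\delta=\delta(n)\in[0,1/2]$ be arbitrary, and run the dynamics on $\Gnp$.
\begin{itemize}
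\item[(a)] If $np\gg\log^2n$, then a.a.s.\ the process ends in a consensus and $T=\hat T$.
\item[(b)] If $np\gg\log^4n$, or if $\log(1/\delta)\ll\sqrt{\log n}$, then the same conclusion holds, and the consensus is correct with probability $\Phi(\kappa\delta/\sqrt p)+o(1)$.
\end{itemize}
\end{theorem}

So for $\log^4n\ll np\ll n$ the network learns a.a.s.\ if and only if $\delta\gg\sqrt p$. Although it holds $n$ signals, it is asymptotically as reliable as a majority vote among $\kappa^2/(4p)$ of them.

Below the connectivity threshold, isolated nodes prevent a consensus. The giant component, however, keeps learning down to about half that density.

\begin{theorem}\label{thm:giant}
Fix $\delta\in(0,1/2)$ and $\alpha>0$, and run the dynamics on $\Gnp$ with $p=o(1)$. If $np\ge\alpha\log n$, then a.a.s.\ $T=\hat T$. If
\[
np=\tfrac12\log n+\tfrac32\log\log n+x\ \ge\ 0.4\log n
\]
for some $x=x(n)$, then all nodes of the giant component end with the correct opinion with probability
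\[
\exp\Big(-\frac{(1-2\delta)^2}{128}\,e^{-2x}\Big)+o(1).
\]
\end{theorem}

For dense graphs the answer is given by an urn, which starts empty. When it has $a$ balls marked $+1$ and $b$ balls marked $-1$, we add a ball marked $\sgn(\Bin(a,p)-\Bin(b,p)+X/2)$. Here $X$ is a new signal of bias $\delta$, and the three variables are independent. Let $\Pi(p,\delta)$ be the probability that $a-b\to+\infty$.

\begin{theorem}\label{thm:dense}
If $p\to p_0\in(0,1]$ and $\delta\to\delta_0\in[0,1/2]$, then a.a.s.\ the dynamics on $\Gnp$ ends in a consensus and $T=\hat T$. The consensus is correct with probability $\Pi(p_0,\delta_0)+o(1)$.
\end{theorem}

Previously it was known that the two consensus states have limiting probability at least $(1/2\pm\delta)p^{1/p}$~\cite{MP}, but not that one of them is reached a.a.s. Theorems~\ref{thm:main} and~\ref{thm:dense} answer the first, second and fourth problems in~\cite[Section~1.3]{MP}. Theorem~\ref{thm:giant} addresses the third.

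\subsection{Future Directions}

\begin{itemize}
\item For constant $\delta$, our results cover every $p$ above the connectivity threshold. For $\delta\le\exp(-\Omega(\sqrt{\log n}))$, two polylogarithmic ranges remain. We do not prove consensus when $np=O(\log^2n)$, nor the formula of Theorem~\ref{thm:weak}(b) when $np=O(\log^4n)$. The first range seems to need a new idea, since our argument must break the symmetry while most nodes are still silent.
\item How small can $np$ be if $T=\hat T$ is to hold a.a.s.? Theorem~\ref{thm:giant} allows any constant multiple of $\log n$.
\item We do not know a closed form for $\Pi(p,\delta)$.
\end{itemize}

\subsection{Related Work}

Besides~\cite{FILW,MP}, the present model was studied on trees by Bahrani, Immorlica, Mohan and Weinberg~\cite{BIMW}. We take several ideas from~\cite{MP}: exposing the edges of a node when it first speaks, bounding the set of nodes that ever announce the losing opinion, and treating nodes of small degree separately. The analysis in~\cite{MP} treats repeated selections early in the process as adversarial. For weak signals this error can exceed the lead of either opinion, and much of our work goes into avoiding it.

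For \emph{synchronous} majority dynamics from an unbiased start, Benjamini, Chan, O'Donnell, Tamuz and Tan~\cite{BCOTT} conjectured near-consensus whenever $np\to\infty$. Following~\cite{FKM,CKLT} and other work, Goel and Sah~\cite{GS} proved consensus for $np\ge n^{\eps}$. Like us, they use the symmetry between the opinions and follow the linear response to a small lead, though by different methods. Theorem~\ref{thm:weak}(a) with $\delta=0$ is an analogue for our model at polylogarithmic degrees. It does not imply anything about the synchronous model. Shrinking a small minority by means of edge discrepancy is standard in that literature~\cite{Z,CKLT}, and we use it in Section~\ref{sec:phase3}.

Asynchronous dynamics in which every node has a public opinion from the start were analyzed on dense random graphs in~\cite{GNS,SY}. Sequential models on random graphs, where each agent speaks once as in our urn, appear in~\cite{WXLM,DH}. In particular, Dasaratha and He~\cite{DH} compute a mislearning probability for a different naive rule with Gaussian signals.

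\section{Preliminaries}

\subsection{Notation}

We write $d=np$, and $f\ll g$ means $f=o(g)$. The letters $c,C$ denote positive constants that may change from line to line. We write $Y=O_\Prob(a)$ if $Y/a$ is bounded in probability, and $Y=o_\Prob(a)$ if $Y/a\to0$ in probability. The number of neighbours of $v$ in $S$ is $\deg(v,S)$, and $e(S,S')=\sum_{v\in S}\deg(v,S')$. Let
\[
A_t=\{v_1,\dots,v_t\},\qquad N_t=|A_t|,\qquad M_t=\sum_v\sigma_t(v).
\]
Step $t$ is \emph{fresh} if $v_t\notin A_{t-1}$, and is a \emph{repeat} otherwise. Note that $|M_t-M_{t-1}|\le2$ and $\E[t-N_t]\le t^2/n$.

\subsection{Concentration Tools}

Besides Chernoff's bound and the maximal form of Azuma's inequality, we use three results.

First, let $Y$ be an odd function of independent uniform signs, and let $Y^{(k)}$ be its value when the $k$th sign is reversed. Since $\E Y=0$, the Efron--Stein inequality~\cite[Theorem~3.1]{BLM} gives
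\begin{equation}\label{eq:ES}
\E Y^2\le\tfrac14\sum_k\E\big(Y-Y^{(k)}\big)^2 .
\end{equation}

Second, consider a sequence of martingales started at $0$ whose increments are bounded by a deterministic $o(1)$. If the sums of the conditional variances converge in probability to a constant $s^2$, then the final values converge in law to $N(0,s^2)$~\cite[Section~3.2]{HH}.

Third, if $d\ge\alpha\log n$ with $\alpha>0$ fixed, then a.a.s.\ the adjacency matrix of $\Gnp$ differs from its mean by at most $C(\alpha)\sqrt d$ in operator norm~\cite[Theorem~5.2]{LR}; see also~\cite{FO}. Hence a.a.s.
\begin{equation}\label{eq:mixing}
\big|e(S,S')-p|S||S'|\big|\le C\sqrt{d|S||S'|}\qquad\text{for all sets of nodes }S,S'.
\end{equation}

\subsection{Coupling}

It is convenient to attach signals to steps. We draw independent signals $X_1,X_2,\dots$, and give $X_t$ to $v_t$ if step $t$ is fresh. \emph{Coupled} processes use the same graph and the same selections, and differ only in their signals. For a fixed graph and fixed selections, induction on $t$ shows that every $\sigma_t(v)$ is an \emph{odd} and \emph{non-decreasing} function of the signals. Processes with different biases are coupled monotonically, so that a larger bias gives pointwise larger signals.

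Let $\F_t$ be generated by the first $t$ selections, the first $t$ signals of all processes under consideration, and $G[A_t]$. Suppose that we condition on $\F_t$ and on a node $v_{t+1}\notin A_t$. Then the edges from $v_{t+1}$ to $A_t$ are still present independently with probability $p$.

\subsection{A Fresh Step}

Let $r(\theta)=|1-p+pe^{\mathrm i\theta}|$. Define $g_0=0$ and, for $k\ge0$,
\[
z_k=\frac1{2\pi}\int_{-\pi}^{\pi}r(\theta)^k\,d\theta,\qquad
g_{k+1}=\frac p{2\pi}\int_{-\pi}^{\pi}(1+\cos\theta)\,r(\theta)^k\,d\theta,\qquad
\Lambda_k=\prod_{j<k}(1+g_j).
\]
The following estimates for binomial variables are proved in the appendix.

\begin{lemma}\label{lem:step}
There are absolute constants $p_*,c_0,c,C>0$, with $c_0\le1$, for which the following holds. Consider a fresh step taken when $N$ nodes have spoken and their opinions sum to $M$. Let $\mu$ be the mean of the new announcement, and $\delta$ the bias of the new signal.
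\begin{itemize}
\item[(a)] If $p\le p_*$, then $g_k\le p$ and $g_k=\Theta(p/\sqrt{1+pk})$ for $k\ge1$. Moreover,
\[
|\mu|\le p|M|+2\delta,\qquad |\mu-g_NM-2\delta z_N|\le Cp^2M^2 .
\]
\item[(b)] Let $p\le p_*$, and reverse one of the $N$ opinions. The probability that this changes the new announcement is at most $g_N$ if $\delta=0$. It is at least $g_N/4$ if $\delta\le1/4$ and the sum of the other $N-1$ opinions has absolute value at most $2c_0\sqrt{N/p}$.
\item[(c)] Let $p\in(0,1]$, $i\in\{\pm1\}$ and $m=iM\ge C\sqrt N>0$. If $i=-1$, assume also that $m\ge C\delta/p$. Then $i\mu\ge c\min\{1,pm/\sqrt{1+pN}\}$.
\end{itemize}
\end{lemma}

Thus $\Lambda_k$ is the factor by which $k$ fresh steps magnify a small lead. By part~(a), for $p\le p_*$,
\begin{equation}\label{eq:Lambda}
c\sqrt{pk}-C\le\log\Lambda_k\le C\sqrt{pk},\qquad \sum_k\Lambda_k^{-2}\le\sum_k\Lambda_k^{-1}\le C/p .
\end{equation}
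If $p\to0$ and $pk\to s$, then $r(\theta)^k\to e^{-s(1-\cos\theta)}$. Hence $z_k\to e^{-s}I_0(s)$ and $\Lambda_k\to\Lambda(s)$.

\section{Sparse Random Graphs}

The analysis is organized around the moment at which one opinion gets decisively ahead.

\begin{definition}
Let $\phi(m,t)=\min\{1,m\sqrt{p/t}\}$. Opinion $i\in\{\pm1\}$ has a \emph{$K$-lead} at time $t\ge1/p$ if $m=iM_t$ satisfies
\[
m\ge K\sqrt t,\qquad \phi(m,t)\ge Kt/n,\qquad\text{and, when }i=-1,\quad m\ge K\delta/p .
\]
Let $\mathcal E_i(K)$ be the event that $i$ has a $K$-lead at some time.
\end{definition}

We abbreviate the subscripts $\pm1$ to $\pm$. The event $\mathcal E_+(K)$ is increasing in the signals, so its probability is non-decreasing in $\delta$.

\paragraph{Overview.} There are three phases.
\begin{itemize}
\item \textbf{Phase 1.} Some opinion gains a $K$-lead. We track the nodes at which two coupled processes disagree. An upper bound on their number, combined with~\eqref{eq:ES}, shows that the effects of repeats nearly cancel. This gives a central limit theorem for $M_t$. A lower bound shows that two ordered processes cannot both stay balanced, which handles lower degrees.
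\item \textbf{Phase 2.} A $K$-lead grows to a constant fraction of the announced opinions by time $\eta n$, for a small constant $\eta$.
\item \textbf{Phase 3.} Among nodes of large degree, the set that can still announce the losing opinion shrinks by a factor of order $d$ every $O(n)$ steps. This is much faster than the rate at which silent nodes disappear, so all losing opinions are erased before time $\hat T$.
\end{itemize}
Phases 2 and 3 do not assume $p=o(1)$, and we reuse them for dense graphs.

\subsection{Phase 1: Not Very Sparse Graphs}

Let $p=o(1)$, and fix an integer $L$ with $1/p\le L\le n$. Put
\[
\Delta=\lceil6pL+3\log n\rceil,\qquad \eps=(\Delta+1)L/n .
\]
Let $\rho$ be the first time $t$ at which $t=L$ or $G[A_t]$ has a node of degree above $\Delta$. Since $\Prob(\Bin(L,p)\ge\Delta)\le2^{-\Delta}\le n^{-2}$, a.a.s.\ $\rho=L$. In this subsection all processes are frozen at time $\rho$. Define
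\[
W_t=\Lambda_{N_t},\qquad Z_t=\frac{M_t}{W_t},\qquad R=\sum_{t\le\rho,\ t\text{ a repeat}}\frac{M_t-M_{t-1}}{W_t}.
\]
Note that $\rho$ and $W_t$ do not depend on the signals.

\begin{lemma}\label{lem:upper}
Let $Z_t,R$ refer to the process with bias $0$.
\begin{itemize}
\item[(a)] We have $\E Z_t^2\le Ce^{2\eps}/p$ for all $t\le L$, and $\E R^2\le C(\eps+\eps^2)e^{2\eps}/p$.
\item[(b)] Let $\eps\le1$, and let $Z_t',R'$ refer to the coupled process with bias $\delta$. Then
\[
\Prob\big(\max_t|Z_t'-Z_t|\ge x\big)\le\frac{C\delta}{px}\quad\text{for all }x>0,\qquad \E|R'-R|\le\frac{C\eps\delta}{p} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
In both parts we compare the unbiased process with a second one, marked by primes. Let $\mathcal D_t$ be the set of nodes of $A_t$ whose two signals differ, or whose two opinions have differed at some time up to $t$. Put $D_t=|\mathcal D_t|$ and $Y_t=D_t/W_t$. Then $D_t$ is non-decreasing, it grows by at most one per step, and $|Z_t'-Z_t|\le2Y_t$.

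Condition on $\F_t$, with $t<\rho$. One configuration is turned into the other by at most $D_t$ reversals. So, by Lemma~\ref{lem:step}(b),
\begin{equation}\label{eq:freshup}
\Prob(D_{t+1}>D_t\mid\F_t,\ t+1\text{ is fresh})\le g_{N_t}D_t+\Prob(X_{t+1}\ne X_{t+1}').
\end{equation}
Let $J_{t+1}$ indicate that $v_{t+1}$ lies in $A_t$ and belongs to or is adjacent to $\mathcal D_t$. Then
\begin{equation}\label{eq:repeatup}
\E[J_{t+1}\mid\F_t]\le(\Delta+1)D_t/n=\eps D_t/L .
\end{equation}
A repeat with $J_{t+1}=0$ leaves $\mathcal D_t$ unchanged and changes $M$ and $M'$ by the same amount. Hence $|R'-R|\le4H$, where $H=\sum_{t<\rho}J_{t+1}/W_t$.

(a) Let the second process be obtained by reversing $X_k$. Then $D\equiv0$ unless $k\le\rho$ and step $k$ is fresh, in which case $D_{k-1}=0$ and $D_k=1$. Consider $Q_t=D_t(D_t+1)/W_t^2$ for $t\ge k$. By~\eqref{eq:freshup}, a fresh step multiplies $Q_t$ in expectation by at most $(1+2g_{N_t})/(1+g_{N_t})^2\le1$. By~\eqref{eq:repeatup}, repeats add at most $2\eps Q_t/L$ in expectation per step. Therefore, for all $t\le L$,
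\[
\E Y_t^2\le\E Q_t\le2e^{2\eps}w_k,\qquad\text{where }w_k=\E\big[W_k^{-2}\,\mathbf 1\{k\le\rho,\ k\text{ is fresh}\}\big].
\]
Now split $H$ into its compensator and a martingale. By~\eqref{eq:repeatup} and $D_t\le D_t^2$, their second moments are at most $\eps^2\max_t\E Y_t^2$ and $\eps\max_t\E Y_t^2$, respectively. Thus $\E H^2\le4(\eps+\eps^2)e^{2\eps}w_k$.

Distinct fresh steps have distinct values of $N_k$, so $\sum_kw_k\le\sum_j\Lambda_j^{-2}\le C/p$. Given the graph and the selections, $Z_t$ and $R$ are odd functions of the signals. We apply~\eqref{eq:ES} conditionally and take expectations to get~(a).

(b) Now $\Prob(X_t\ne X_t')=\delta$ for every $t$. Put $U_t=Y_t+\delta\sum_{j>N_t}\Lambda_j^{-1}$. By~\eqref{eq:freshup}, a fresh step does not increase $U_t$ in expectation. By~\eqref{eq:repeatup}, $e^{-\eps t/L}U_t$ is then a non-negative supermartingale, and $U_0\le C\delta/p$. The maximal inequality gives the first bound. The second follows from $\E H\le\eps\max_t\E Y_t\le\eps e^{\eps}U_0$.
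\end{proof}

\begin{proposition}\label{prop:clt}
Suppose that $p=o(1)$, $d\gg\log^4n$ and $\delta/\sqrt p\to\lambda\in[0,\infty]$. Then, for every fixed $K$ and $i\in\{\pm1\}$,
\[
\liminf_{n\to\infty}\Prob(\mathcal E_i(K))\ge\Phi(i\kappa\lambda).
\]
\end{proposition}

\begin{proof}
The case $\lambda=\infty$ follows from the others by monotonicity, so let $\lambda<\infty$. Put $\ell=\log(1/p)$, and choose $\zeta\to0$ with $\zeta\gg\ell^4/d+1/\ell$. Let $L$ be the least integer with $\Lambda_L\ge\zeta/(\ell\sqrt p)$. Then $\Lambda_L\sim\zeta/(\ell\sqrt p)$, and $pL=\Theta(\ell^2)$ by~\eqref{eq:Lambda}. In particular, $\eps=O(\log^4n/d)=o(1)$. Since $p(L-N_L)=O_\Prob(\ell^4/d)=o_\Prob(1)$ and $g_k\le p$, a.a.s.\ $N_L\ge L/2$ and $W_L\ge\Lambda_L/2$.

From now on, $M_t,Z_t,R$ refer to the process with bias $\delta=O(\sqrt p)$. The two parts of Lemma~\ref{lem:upper} together give
\[
R=o_\Prob(p^{-1/2}),\qquad \sum_{t<L}\Lambda_tZ_t^2=O_\Prob\Big(p^{-1}\sum_{t<L}\Lambda_t\Big).
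\]
For $1\le t<L$ we have $\Lambda_{t+1}-\Lambda_t=g_t\Lambda_t\ge cp\Lambda_t/\ell$, so $p\sum_{t<L}\Lambda_t=O(\ell\Lambda_L)$. As $W_t\le\Lambda_t$, we obtain
\[
\Xi:=\sum_{t<L}\frac{p^2M_t^2}{W_t}\le p^2\sum_{t<L}\Lambda_tZ_t^2=O_\Prob(\ell\Lambda_L)=o_\Prob(p^{-1/2}).
\]

If step $t+1$ is fresh, write its announcement as $\mu_t+\xi_{t+1}$, where $\mu_t$ is its mean given $\F_t$ and $v_{t+1}$. Since $W_{t+1}=(1+g_{N_t})W_t$, Lemma~\ref{lem:step}(a) gives
\[
Z_{t+1}-Z_t=\frac{\xi_{t+1}+\mu_t-g_{N_t}M_t}{W_{t+1}}=\frac{\xi_{t+1}+2\delta z_{N_t}+O(p^2M_t^2)}{W_{t+1}} .
\]
Summing over all steps,
\[
\sqrt p\,Z_L=\sqrt p\sum_{t\text{ fresh}}\frac{\xi_t}{W_t}\ +\ \frac{2\delta}{\sqrt p}\cdot p\sum_{j<N_L}\frac{z_j}{\Lambda_{j+1}}\ +\ \sqrt p\,\big(R+O(\Xi)\big).
\]
The last term is $o_\Prob(1)$. By~\eqref{eq:Lambda} and dominated convergence, the middle term tends in probability to $2\lambda\int_0^\infty e^{-s}I_0(s)\Lambda(s)^{-1}ds$. The first term is a martingale for the filtration $\F_t\vee\sigma(v_{t+1})$, with increments bounded by $2\sqrt p$. Its conditional variances sum to
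\[
p\sum_{t\text{ fresh}}\frac{1-\mu_{t-1}^2}{W_t^2}=p\sum_{j=1}^{N_L}\Lambda_j^{-2}+O(p\,\Xi+\delta^2),
\]
which tends in probability to $\int_0^\infty\Lambda(s)^{-2}ds$. So $\sqrt pZ_L$ converges in law to a normal variable whose mean is $\kappa\lambda$ times its standard deviation.

Finally, fix $x>0$. If $i\sqrt pZ_L\ge x$ and $W_L\ge\Lambda_L/2$, then $m=iM_L\ge x\zeta/(2\ell p)$. This is much larger than both $\sqrt L=O(\ell/\sqrt p)$ and $\delta/p=O(1/\sqrt p)$. Also $\phi(m,L)=\Omega(\zeta/\ell^2)\gg\ell^2/d=\Theta(L/n)$. Hence $i$ has a $K$-lead at time $L$ when $n$ is large. Letting $x\to0$ completes the proof.
\end{proof}

\subsection{Phase 1: Very Sparse Graphs}

Let $p=o(1)$ and $T_0=\lceil1/p\rceil$, and fix an integer $L$ with $T_0\le L\ll n$. We call a process \emph{balanced} if
\[
|M_t|\le c_0\sqrt{t/p}\qquad\text{for all }T_0\le t\le L .
\]
Suppose that $m=iM_t>c_0\sqrt{t/p}$ at such a time. Then $m\gg\sqrt t$, $\phi(m,t)\ge c_0\gg t/n$ and $m\ge c_0/p$. So, for fixed $K$ and large $n$, opinion $i$ has a $K$-lead, provided that $i=1$ or $\delta=o(1)$.

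\begin{lemma}\label{lem:lower}
Let $p\ll\beta\le1/4$ and $\log^2(1/\beta)/p\ll L\ll n$. Consider two coupled processes whose pairs of signals $(X_t,X_t')$ are independent over $t$. Suppose that $X_t\le X_t'$, that every $X_t$ has bias in $[0,1/4]$, and that $\Prob(X_t\ne X_t')=\beta$ for $t\le T_0$. Then a.a.s.\ the two processes are not both balanced.
\end{lemma}

\begin{proof}
Let $D_t=(M_t'-M_t)/2$ be the number of nodes that disagree at time $t$.

Consider a step $t\le T_0$. With conditional probability at least $c\beta$, it is fresh, $v_t$ has no neighbour in $A_{t-1}$, and $X_t\ne X_t'$. Since $\beta/p\to\infty$, a.a.s.\ there are $\Omega(\beta/p)$ such steps. Each creates a disagreement that lasts until $v_t$ is selected again. The expected number of them lost by time $T_0$ is at most $\beta T_0^2/n=o(\beta/p)$. So a.a.s.\ $D_{T_0}\ge c\beta/p$.

Also, a.a.s.\ $N_t\ge t/2$ for all $t\le L$. To see this, sum the bound $\Prob(t-N_t\ge t/4)\le4t/n$ over the powers of two up to $2L$.

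Let $\tau$ be the first $t\ge T_0$ at which $t=L$, or $D_t=0$, or $N_t<t/2$, or $\max\{|M_t|,|M_t'|\}>c_0\sqrt{t/p}$. Let $T_0\le t<\tau$, and pass from $\sigma_t$ to $\sigma_t'$ by raising $D_t$ opinions one at a time. The lower bound in Lemma~\ref{lem:step}(b) applies to each of these reversals, with the signal $X_{t+1}$. By monotonicity, the events that they change a fresh announcement are disjoint, and raising the signal to $X_{t+1}'$ cannot undo the change. So $D$ increases at step $t+1$ with conditional probability at least $\gamma_tD_t$, where $\gamma_t=c\sqrt{p/t}$. It decreases only if a disagreeing node is selected, which has probability $D_t/n$.

Put $U_t=1/(D_t+1)$. Since $\gamma_t\ge c\sqrt d/n\gg1/n$,
\[
\E[U_{t+1}\mid\F_t]\le U_t\Big(1-\frac{\gamma_tD_t}{D_t+2}+\frac1n\Big)\le U_te^{-\gamma_t/4}.
\]
Thus $U_t\exp(\frac14\sum_{T_0\le s<t}\gamma_s)$, stopped at $\tau$, is a supermartingale. Its initial value is a.a.s.\ $O(p/\beta)=o(1)$, and we condition on this. It follows that $\Prob(D_\tau=0)=o(1)$. If $\tau=L$ and both processes are balanced, then $D_L\le c_0\sqrt{L/p}$, so the final value is at least $c\sqrt{p/L}\,e^{c\sqrt{pL}}$. By Markov's inequality this has probability $O(\beta^{-1}\sqrt{pL}\,e^{-c\sqrt{pL}})=o(1)$.
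\end{proof}

\begin{proposition}\label{prop:sparse}
Fix $\alpha>0$ and $K$, and suppose that $\alpha\log n\le d\le\log^5n$.
\begin{itemize}
\item[(a)] If $\log(1/\delta)\ll\sqrt{\log n}$, then $\mathcal E_+(K)$ holds a.a.s.
\item[(b)] If $d\gg\log^2n$ and $\delta=o(1)$, then $\mathcal E_+(K)\cup\mathcal E_-(K)$ holds a.a.s.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By monotonicity we may assume that $\delta\le1/4$. Choose $L$ with $\log^2(1/\delta)\ll pL\ll\log n$. Then $L\ll n$, $\Lambda_L=n^{o(1)}$ and $\eps=o(\log n)$. By Lemma~\ref{lem:upper}(a), the unbiased process satisfies $\E M_{t\wedge\rho}^2\le n^{1+o(1)}$ for all $t\le L$. Apply Chebyshev's inequality at the multiples of $\lceil n^{0.9}\rceil$, and recall that the increments of $M$ are bounded. We find that a.a.s.\ $\max_{t\le L}|M_t|\le4n^{0.9}<c_0/p$, so the unbiased process is balanced.

By Lemma~\ref{lem:lower} with $\beta=\delta$, a.a.s.\ the process with bias $\delta$ is not balanced. It dominates the unbiased process, so it can only leave the balanced range upwards.

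(b) We use a chain argument, in the spirit of Erd\H os's treatment of the Littlewood--Offord problem~\cite{E}. Let $\beta=\sqrt p/\log n$, choose $L$ with $\log^2n\ll pL\ll d$, and fix an integer $k$. For $0\le j\le k$, let process $j$ use bias $\delta+j\beta$ in the first $T_0$ steps and bias $\delta$ afterwards. Couple these processes monotonically.

If processes $j<j'$ are balanced, then so is process $j+1$, which lies between them. By Lemma~\ref{lem:lower}, a.a.s.\ at most one of the $k+1$ processes is balanced. On the other hand, by Pinsker's inequality, the laws of their signal sequences are within total variation distance $O(k\beta\sqrt{T_0})=o(1)$ of each other. So process $0$ is balanced with probability at most $1/(k+1)+o(1)$. Since $k$ is arbitrary, the claim follows.
\end{proof}

\subsection{Phase 2: $T_1=\lfloor\eta n\rfloor$}

Once a lead is established, repeats can be treated as adversarial. The next proposition also covers the urn of Theorem~\ref{thm:dense}. We regard the urn as the case $n=\infty$, in which every step is fresh.

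\begin{proposition}\label{prop:amplify}
There are absolute constants $c_*\in(0,1)$ and $K_0$ such that the following holds for all $p\in(0,1]$, all $\delta$ and all $K\ge K_0$. Suppose that $i$ has a $K$-lead at time $t_0$, and let $\phi_0=\phi(iM_{t_0},t_0)$. Then, given $\F_{t_0}$, with probability at least $1-Ce^{-cK^2}$,
\[
iM_t\ge c_*t\qquad\text{for all }2t_0/\phi_0\le t\le c_*n .
\]
\end{proposition}

\begin{proof}
Let $c_1\le1/2$ be a small absolute constant. Put $t_j=2^jt_0$, $m_0=iM_{t_0}$ and
\[
\phi_j=\phi(m_j,t_j),\qquad m_{j+1}=m_j+c_1\phi_jt_j .
\]
By induction $m_j\le t_j$. Since $pt_j\ge2^j$, we have $\phi_jt_j\ge\min\{t_j,2^{j/2}m_j\}\ge m_j$. The sequence $m_j$ is increasing, and $m_{j+1}\ge\min\{c_1t_j,4m_j\}$ as soon as $c_12^{j/2}\ge4$. Hence $m_j\ge c_2\min\{t_j,4^jm_0\}$ for all $j$, where $c_2=c_2(c_1)\in(0,1)$. Using $t_0\ge m_0^2/t_0\ge K^2$, we get
\begin{equation}\label{eq:sequence}
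m_j^2/t_j\ge c_2^2\,2^jK^2,\qquad \phi_j\ge c_2\min\{1,2^j\phi_0\}\ge c_2\min\{1,Kt_j/n\}.
\end{equation}

Consider $j$ with $t_j\le c_*n$, and a time $t\in[t_j,t_{j+1})$ at which $iM_t\ge m_j/2$. If $K_0$ is large, then Lemma~\ref{lem:step}(c) applies, by~\eqref{eq:sequence} and $m_j\ge m_0$. As $1+pN_t\le3pt_j$, it gives $i\mu\ge8c_1\phi_j$, provided that $c_1$ was chosen small enough. A repeat has probability at most $t/n$ and costs at most $2$. Therefore
\[
\E[i(M_{t+1}-M_t)\mid\F_t]\ge4c_1\phi_j-4t_j/n\ge2c_1\phi_j ,
\]
where we used~\eqref{eq:sequence}, with $K_0$ large and $c_*$ small.

Suppose that $iM_{t_j}\ge m_j$. By Azuma's inequality, the martingale part of $i(M_t-M_{t_j})$ stays above $-c_1m_j$ throughout $[t_j,t_{j+1}]$, except with probability $e^{-cm_j^2/t_j}$. On that event, induction on $t$ gives
\[
iM_t\ge(1-c_1)m_j+2c_1\phi_j(t-t_j)\ge m_j/2\qquad(t_j\le t\le t_{j+1}).
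\]
Since $\phi_jt_j\ge m_j$, it also gives $iM_{t_{j+1}}\ge m_{j+1}$. By~\eqref{eq:sequence}, the failure probabilities sum to at most $Ce^{-cK^2}$.

Finally, let $2t_0/\phi_0\le t\le c_*n$ and $t_j\le t<t_{j+1}$. Then $j\ge1$ and $2^{j-1}\phi_0\ge1/2$. So
\[
iM_t\ge m_j/2\ge c_1\phi_{j-1}t_{j-1}/2\ge c_1c_2t/16\ge c_*t .\qedhere
\]
\end{proof}

Fix a constant $0<\eta\le\min\{c_*,10^{-3}\}$, and put $T_1=\lfloor\eta n\rfloor$. Let $\mathcal L_i$ be the event that $iM_{T_1}\ge c_*T_1$. We apply the proposition at the first time that $i$ has a $K$-lead, noting that $t_0/\phi_0\le n/K$. For large $n$ this gives
\begin{equation}\label{eq:EL}
\Prob\big(\mathcal E_i(K)\setminus\mathcal L_i\big)\le Ce^{-cK^2}\qquad\text{whenever }K\ge\max\{K_0,3/\eta\}.
\end{equation}

\subsection{Phase 3: Termination at Time $\hat T$}\label{sec:phase3}

Fix $\alpha\in(0,1]$ and an integer $k>1/(0.9\alpha)$, and suppose that $d\ge\alpha\log n$. Constants may now depend on $\alpha$ and $k$, but not on $\eta$. A node is \emph{small} if its degree is at most $d/100$, and \emph{large} otherwise. A \emph{cluster} is a component of the subgraph induced by the small nodes. We call a graph \emph{typical} if
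\begin{itemize}
\item[(G1)] it satisfies~\eqref{eq:mixing};
\item[(G2)] it has at most $ne^{-0.8d}$ small nodes;
\item[(G3)] no subtree with at most $k+1$ nodes contains $k$ small nodes.
\end{itemize}
By (G3), every node has fewer than $k$ small neighbours, and every cluster has fewer than $k$ nodes.

\begin{lemma}\label{lem:typical}
A.a.s.\ $\Gnp$ is typical. The first connected graph of the random graph process is also a.a.s.\ typical, with parameters $p=\log n/n$, $\alpha=1$ and $k=2$.
\end{lemma}

\begin{proof}
Fix a set of at most $k+1$ nodes. By Chernoff's bound, a given member has at most $d/100$ neighbours outside the set with probability at most $e^{-(1-o(1))d}(100e)^{d/100}\le e^{-0.9d}$. These events are independent for different members. So (G2) follows from Markov's inequality, and the expected number of trees violating (G3) is $O(nd^ke^{-0.9kd})=o(1)$.

The first connected graph a.a.s.\ lies between nested copies of $\mathcal G(n,p_-)$ and $\mathcal G(n,p_+)$, where $np_\pm=\log n\pm\log\log n$~\cite{B}. The same estimates apply if degrees are measured in the smaller graph and trees are counted in the larger one. Property (G1) follows from~\eqref{eq:mixing} for these two graphs, because $(p_+-p_-)|S||S'|\le\sqrt{d|S||S'|}$.
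\end{proof}

In the next two statements we fix a typical graph, all signals $X(v)$, and a history up to time $T_1$ for which $\mathcal L_+$ holds. The signals are arbitrary, so by symmetry both statements also hold for $\mathcal L_-$ with the opinions exchanged.

\begin{lemma}\label{lem:closure}
There is a set $B_0$ of at most $\eta n$ nodes, determined by the graph and $\sigma_{T_1}$, such that no node outside $B_0$ announces $-1$ after time $T_1$.
\end{lemma}

\begin{proof}
Let $A^\pm$ be the set of nodes with opinion $\pm1$ at time $T_1$. Start with $B=\emptyset$. While some node $v\notin B$ satisfies
\begin{equation}\label{eq:closure}
\deg(v,A^+\setminus B)\le\deg(v,A^-\cup B)+2,
\end{equation}
add the least such node to $B$. (The term $+2$ is needed only in Section~\ref{sec:giant}.) Inequality~\eqref{eq:closure} remains true as $B$ grows.

Suppose that $|B|$ reaches $\lceil c_*T_1/4\rceil$. Then $|A^+\setminus B|-|A^-\cup B|\ge c_*T_1/3$. Summing~\eqref{eq:closure} over $v\in B$ and using (G1) gives $p|B|c_*T_1/3=O(n\sqrt d)$. This is false for large $n$, as the left side has order $\eta^2nd$.

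So the procedure stops at a set $B_0$ of size at most $\eta n$. By induction on time, the nodes of $A^+\setminus B_0$ keep opinion $+1$, all nodes with opinion $-1$ lie in $A^-\cup B_0$, and every selected node outside $B_0$ announces $+1$.
\end{proof}

\begin{proposition}\label{prop:end}
With probability $1-O(\sqrt\eta)-o(1)$ over the remaining selections, $T=\hat T$ and all large nodes end with opinion $+1$.
\end{proposition}

\begin{proof}
\emph{Shrinking the set of unreliable nodes.} Let $B_{j+1}$ be the set of large nodes $v$ with $\deg(v,B_j)\ge\deg(v)/5$. If $|B_j|\le n/1000$, then (G1) gives
\[
\frac d{500}|B_{j+1}|\le e(B_{j+1},B_j)\le\frac d{1000}|B_{j+1}|+C\sqrt{d|B_j||B_{j+1}|}.
\]
Hence $|B_j|\le(C/d)^j\eta n$ for all $j$, and $B_J=\emptyset$ for some $J=o(\log n)$.

Let $b$ be a large integer constant, and put $u_j=T_1+jbn$. A given set of $s$ nodes is missed throughout the window $(u_j,u_{j+1}]$ with probability at most $e^{-bs}$. So, for a large node $v$, at least a fifth of its neighbours are missed with probability at most $(2e^{-b/5})^{\deg(v)}\le n^{-2}$. A.a.s.\ this happens for no large node and no $j<J$, and we assume so.

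We claim that, for $j\le J$, every large node that announces $-1$ after time $u_j$ lies in $B_j$. For $j=0$ this is Lemma~\ref{lem:closure}. Suppose that a large node $v$ announces $-1$ after time $u_{j+1}$. At that moment, at least half of its neighbours do not hold $+1$. Fewer than $k$ of these are small, and fewer than $\deg(v)/5$ were missed in $(u_j,u_{j+1}]$. The others are large and have announced $-1$ after time $u_j$, so they lie in $B_j$. Thus $\deg(v,B_j)\ge0.3\deg(v)-k\ge\deg(v)/5$, which proves the claim. In particular, large nodes announce only $+1$ after time $u_J=o(n\log n)$.

\emph{Large nodes.} Let $T_2=\lfloor n\log(n\sqrt\eta)\rfloor$, and suppose that a large node holds $-1$ at time $T_2$. Consider its latest announcement. Either the node lies in $A_{T_1}$ and is missed in $(T_1,T_2]$, or for some $j<J$ it lies in $B_j$ and is missed in $(u_{j+1},T_2]$. These sets do not depend on the selections after time $T_1$. So the expected number of nodes of these two kinds is at most
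\[
T_1e^{-(T_2-T_1)/n}+\sum_{j<J}|B_j|\,e^{-(T_2-u_{j+1})/n}\le C\sqrt\eta\,\sum_{j\ge0}\big(Ce^b/d\big)^j=O(\sqrt\eta).
\]

\emph{Small nodes.} If there are any, then $d=O(\log n)$ by (G2). Fix a cluster $Q$. A \emph{sweep} of a set is a period that ends once all its nodes have been selected. Starting at time $u_J$, wait for one sweep of the large neighbours of $Q$, and then for $2^k+1$ successive sweeps of $Q$.

After the initial sweep, the large neighbours hold $+1$ forever. After the first sweep of $Q$, all its nodes have spoken. From then on, every change of opinion in $Q$ strictly increases
\[
\sum_{\text{edges }uv\text{ meeting }Q}\sigma(u)\sigma(v)+\tfrac12\sum_{v\in Q}X(v)\sigma(v),
\]
so there are fewer than $2^k$ changes. Hence one of the remaining sweeps contains no change, and $Q$ never changes afterwards.

The lengths of the sweeps are independent, and each exceeds $xn$ with probability $O(de^{-x})$. After division by $n$, each therefore has an exponential moment of order $1-\alpha/2$ that is $O(\log n)$. So the sweeps are unfinished at time $T_2$ with probability at most
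\[
(\log n)^{O(1)}e^{-(1-\alpha/2)(T_2-u_J)/n}=n^{-1+\alpha/2+o(1)} .
\]
There are at most $n^{1-0.8\alpha}$ clusters. Thus a.a.s.\ all small nodes have their final opinions at time $T_2$.

\emph{Conclusion.} With probability $1-O(\sqrt\eta)-o(1)$, no large node holds $-1$ at time $T_2$, and the only later changes are first announcements of large nodes, all equal to $+1$. It remains to check that $\hat T>T_2$. The number of silent nodes at time $T_2$ has mean at least $(1-\eta)n(1-1/n)^{T_2}=\Omega(\eta^{-1/2})$. It is a sum of negatively correlated indicators, so by Chebyshev's inequality it vanishes with probability $O(\sqrt\eta)$.
\end{proof}

Let $\mathcal V_i$ be the event that $T=\hat T$ and all large nodes end with opinion $i$. Combining~\eqref{eq:EL} for $\eta=3/K$ with Lemma~\ref{lem:typical} and Proposition~\ref{prop:end}, we obtain, for $\Gnp$ with $d\ge\alpha\log n$ and any $\delta$,
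\begin{equation}\label{eq:EV}
\lim_{K\to\infty}\ \limsup_{n\to\infty}\ \Prob\big(\mathcal E_i(K)\setminus\mathcal V_i\big)=0 .
\end{equation}

\subsection{Connected Random Graphs}

Here we take $\alpha=1$ and $k=2$. In a connected typical graph, every small node has a neighbour, and all its neighbours are large. So $\mathcal V_i$ implies a consensus on $i$ with $T=\hat T$.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
A.a.s.\ the graph is connected and typical. It suffices to show that every subsequence has a further subsequence along which the claims hold. We may therefore assume that $\delta$ converges, that $\delta/\sqrt p\to\lambda\in[0,\infty]$, and that $d$ stays on one side of $\log^5n$.

If $d\gg\log^4n$, then Proposition~\ref{prop:clt} and~\eqref{eq:EV} give $\liminf\Prob(\mathcal V_i)\ge\Phi(i\kappa\lambda)$ for $i=\pm1$. These two bounds add up to $1$, which proves both parts.

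It remains to consider $d\le\log^5n$. If $\log(1/\delta)\ll\sqrt{\log n}$, then $\lambda=\infty$, and $\mathcal V_+$ holds a.a.s.\ by Proposition~\ref{prop:sparse}(a) and~\eqref{eq:EV}. This completes~(b), and it also gives~(a) unless $\delta\to0$. In that last case,~(a) follows from Proposition~\ref{prop:sparse}(b) and~\eqref{eq:EV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\Gnp$ this is a special case of Theorem~\ref{thm:weak}(b). For the random graph process, give the edges of $K_n$ independent uniform labels in $[0,1]$, and let $G_y$ consist of the edges with label at most $y$. Let $y^*$ be the least $y$ for which $G_y$ is connected. A.a.s.\ $y^*\in[p_-,p_+]$, and $y^*$ is the moment at which the last isolated node disappears~\cite{BT,B}.

Extend $A_{T_1}$ to a set $S$ of exactly $T_1$ nodes, by a rule that depends only on the selections. Let $y'$ be the least $y$ for which no node outside $S$ is isolated in $G_y$. The last isolated node, with a tie broken at random, is uniform and independent of $S$. So $\Prob(y'\ne y^*)\le\eta+o(1)$.

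Given the selections, $y'$ is independent of the labels inside $S$, and its law depends only on $|S|=T_1$. Thus $y'$ is also independent of the selections. The first $T_1$ steps use only edges inside $S$. Consequently, given $y'=y$, these steps have the same law on $G_{y'}$ as on $\mathcal G(n,y)$.

By Proposition~\ref{prop:sparse}(a) and~\eqref{eq:EL}, $\mathcal L_+$ holds a.a.s.\ on $\mathcal G(n,y)$ for every sequence $y\in[p_-,p_+]$, and hence uniformly in this range. So $\mathcal L_+$ holds on $G_{y^*}$ with probability at least $1-\eta-o(1)$. Lemma~\ref{lem:typical} and Proposition~\ref{prop:end} now give $\Prob(\mathcal V_+)\ge1-O(\sqrt\eta)-o(1)$. As $\eta$ is arbitrarily small, the theorem follows.
\end{proof}

\subsection{The Giant Component}\label{sec:giant}

The last obstacle to learning on the giant component turns out to be an edge whose two ends have degree two. We call such an edge $uv$ a \emph{pair}, and write $u'$ and $v'$ for the other neighbours of $u$ and $v$.

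\begin{proof}[Proof of Theorem~\ref{thm:giant}]
By Propositions~\ref{prop:clt} and~\ref{prop:sparse}(a), together with~\eqref{eq:EL} and~\eqref{eq:EV}, both $\mathcal L_+$ and $\mathcal V_+$ hold a.a.s.\ whenever $d\ge\alpha\log n$. This proves the first claim.

For the second, take $\alpha=0.4$ and $k=3$. We may assume that $x$ converges in $[-\infty,\infty]$. A.a.s.\ every component other than the giant has at most two nodes~\cite{B}. Consider a node of the giant that ends with $-1$. At least half of its neighbours also end with $-1$, and on $\mathcal V_+$ all these nodes are small. Clusters have at most two nodes, so the node lies on an edge whose ends both finish with $-1$ and have degrees $(1,2)$ or $(2,2)$.

The expected numbers of edges with these degrees are $O(nd^2e^{-2d})$ and $O(nd^3e^{-2d})$. Both tend to $0$ if $x\to\infty$, which settles that case. Otherwise, the expected number of pairs is
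\[
\nu=\binom n2p\,\big((n-2)p(1-p)^{n-3}\big)^2\sim\tfrac12nd^3e^{-2d}.
\]
For fixed $j$, the $j$th factorial moment of their number is $(1+o(1))\nu^j$, since tuples of pairs that meet or are adjacent contribute $o(\nu^j)$. If $x\to-\infty$, the number of pairs therefore tends to infinity in probability. If $x$ has a finite limit, this number is asymptotically Poisson with mean $e^{-2x}/16$, and a.a.s.\ no edge has degrees $(1,2)$. In both cases, a.a.s.\ no pair has $u'=v'$, since the expected number of such pairs is $O(d^3e^{-2d})$. The sets $\{u',u,v,v'\}$ are a.a.s.\ disjoint by (G3).

Call a pair \emph{trapped} if $u$ and $v$ would end with $-1$ in the modified dynamics where $u'$ and $v'$ announce $+1$ whenever they are selected. This requires $X(u)=X(v)=-1$. Assume these signals, and say that $u$ is selected before $v$.
\begin{itemize}
\item With probability $1/3$, node $u'$ has spoken before $u$ is first selected. Then $u$ and $v$ only ever announce $+1$.
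\item Otherwise $u$ announces $-1$. If $u$ still holds $-1$ when $v$ is first selected, then both hold $-1$ forever. If not, both end with $+1$. The latter happens exactly when $u'$ and then $u$ are selected before $v$, which has probability $1/4$.
\end{itemize}
So a pair is trapped with probability $(\frac12-\delta)^2\cdot\frac23\cdot\frac34=(1-2\delta)^2/8$. Given the graph, these events are independent for disjoint sets $\{u',u,v,v'\}$.

By monotonicity, a trapped pair ends with $-1$ in the true dynamics as well. This settles the case $x\to-\infty$. If $x$ has a finite limit, the number of trapped pairs is asymptotically Poisson with mean $(1-2\delta)^2e^{-2x}/128$. It then remains to show that a.a.s.\ no node $u'$ or $v'$ ever announces $-1$.

Since $\nu=O(1)$, with probability $1-O(\eta)$ no set $\{u',u,v,v'\}$ meets $A_{T_1}$. For any two nodes $u,v\notin A_{T_1}$, run the procedure of Lemma~\ref{lem:closure} in $G-u-v$, and call the result $B^{uv}$. If (G1) and $\mathcal L_+$ hold, the same proof gives $|B^{uv}|\le\eta n$. Because of the term $+2$ in~\eqref{eq:closure}, no node of $G$ outside $B^{uv}\cup\{u,v\}$ announces $-1$ after time $T_1$.

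The set $B^{uv}$ is determined by $G-u-v$, the selections and the signals. Given these, and given that $uv$ is a pair, each of $u',v'$ is uniform among the other $n-2$ nodes. So the expected number of pairs with $u,v\notin A_{T_1}$, $|B^{uv}|\le\eta n$ and $\{u',v'\}\cap B^{uv}\ne\emptyset$ is $O(\eta\nu)=O(\eta)$. Letting $\eta\to0$ completes the proof.
\end{proof}

\section{Dense Random Graphs}

When $p$ is bounded away from zero, the winner is decided within $O_\Prob(1)$ steps, long before the first repeat.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Consider first the urn with parameters $p_0,\delta_0$, and let $M_t$ be the sum of its first $t$ balls. We claim that almost surely there is an $i\in\{\pm1\}$ such that $iM_t\ge c_*t$ for all large $t$. If $p_0=1$, then all balls agree with the first one, so assume that $p_0<1$.

By~\eqref{eq:fourier} in the appendix, when the urn has $s$ balls, the two binomial variables are equal with probability at most $z_s=O(s^{-1/2})$. When they differ, the more common mark is at least as likely to be added as the other. So every step in $(t,2t]$ increases $|M|$ by one with conditional probability at least $1/2-O(t^{-1/2})$, and otherwise decreases it by one. Comparison with a binomial variable and the central limit theorem give
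\[
\Prob\big(|M_{2t}|\ge K\sqrt{2t}\ \big|\ \F_t\big)\ge c(K,p_0)>0
\]
for all large $t$. Almost surely this event occurs for infinitely many powers of two, so some opinion gains a $K$-lead. Proposition~\ref{prop:amplify}, with $K\to\infty$, proves the claim.

Now return to $\Gnp$, and fix $K$. For each fixed $t$, the first $t$ steps are a.a.s.\ fresh, so the law of $M_t$ converges to its law in the urn. If $t$ is a large enough constant, then $iM_t\ge c_*t$ implies a $K$-lead for all large $n$. Letting $t\to\infty$, we get
\[
\liminf_{n\to\infty}\Prob(\mathcal E_+(K))\ge\Pi(p_0,\delta_0),\qquad
\liminf_{n\to\infty}\Prob(\mathcal E_-(K))\ge1-\Pi(p_0,\delta_0).
\]
A.a.s.\ all nodes are large by (G2), so the theorem follows from~\eqref{eq:EV}.
\end{proof}

\appendix
\section{Missing Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $S_{a,b}$ be the difference of independent $\Bin(a,p)$ and $\Bin(b,p)$ variables. Put
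\[
f(a,b)=\E\,\sgn(S_{a,b}),\qquad z(a,b)=\Prob(S_{a,b}=0),\qquad q(a,b)=z(a,b)+\tfrac12\Prob(|S_{a,b}|=1).
\]
If $a$ nodes hold $+1$ and $b$ nodes hold $-1$, then $\mu=f(a,b)+2\delta z(a,b)$. Write $1-p+pe^{\mathrm i\theta}=re^{\mathrm i\psi}$. For every $p$, Fourier inversion gives
\begin{equation}\label{eq:fourier}
\begin{aligned}
z(a,b)&=\frac1{2\pi}\int_{-\pi}^\pi r^{a+b}\cos\big((a-b)\psi\big)\,d\theta,\\
q(a,b)&=\frac1{2\pi}\int_{-\pi}^\pi(1+\cos\theta)\,r^{a+b}\cos\big((a-b)\psi\big)\,d\theta,
\end{aligned}
\end{equation}
where $r^2=1-2p(1-p)(1-\cos\theta)$.

Let $p\le1/4$, and put $h_k=g_{k+1}/p\le1$. On $[-\pi,\pi]$ we have $e^{-Cp\theta^2}\le r\le e^{-cp\theta^2}$ and $|\psi|\le2p|\theta|$. Hence $z_k$ and $h_k$ are both $\Theta((1+pk)^{-1/2})$, and $\int\theta^2r^k\,d\theta=O((1+pk)^{-3/2})$. Using $1-\cos y\le y^2/2$, we obtain, for $a+b=k$,
\begin{equation}\label{eq:flat}
1-\frac{z(a,b)}{z_k},\quad 1-\frac{q(a,b)}{h_k}\quad\in\quad\Big[0,\ \min\Big\{1,\frac{Cp^2(a-b)^2}{1+pk}\Big\}\Big].
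\end{equation}

(b) Suppose that the other $N-1$ opinions consist of $a$ positive and $b$ negative ones. The reversal changes the announcement exactly when the reversed node is a neighbour of the new node and $|S_{a,b}+X/2|=1/2$. This has probability
\[
p\Big(z(a,b)+(\tfrac12+\delta)\Prob(S_{a,b}=-1)+(\tfrac12-\delta)\Prob(S_{a,b}=1)\Big).
\]
For $\delta=0$ it equals $pq(a,b)\le g_N$. For $\delta\le1/4$ it is at least $pq(a,b)/2$. If $|a-b|\le2c_0\sqrt{N/p}$ and $c_0$ is small, then $pq(a,b)\ge g_N/2$ by~\eqref{eq:flat}.

(a) The bounds on $g_k$ were shown above. Now let $a+b=N$ and $M=a-b\ge0$. Pass from the configuration $(b,a)$ to $(a,b)$ by $M$ reversals. By the computation in~(b), each increases $f$ by $2pq$, evaluated at the other $N-1$ opinions. Since $f(b,a)=-f(a,b)$,
\begin{equation}\label{eq:telescope}
f(a,b)=p\sum_{j=b}^{a-1}q(j,N-1-j).
\end{equation}
The differences $j-(N-1-j)$ in this sum are $-M+1,-M+3,\dots,M-1$. By~\eqref{eq:flat} and symmetry, for either sign of $M$ we have $|f(a,b)|\le p|M|$ and
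\[
|f(a,b)-g_NM|\le p|M|\min\{1,Cp^2M^2\}\le Cp^2M^2,\qquad |z(a,b)-z_N|\le Cp^2M^2 .
\]
This proves~(a).

(c) First let $p\le p_*$. By~\eqref{eq:flat}, each term of~\eqref{eq:telescope} with $|2j-N+1|\le c\sqrt{1+pN}/p$ is at least $h_{N-1}/2$. If $p_*$ is small enough, there are at least $\min\{m,c\sqrt{1+pN}/(2p)\}$ such terms. Hence
\[
i\,f(a,b)\ge c'\min\{1,pm/\sqrt{1+pN}\}
\]
for an absolute constant $c'>0$. For $i=1$ the term $2\delta z(a,b)$ only helps. For $i=-1$ it is at most $C'\delta/\sqrt{1+pN}$, with $C'$ absolute. The hypothesis gives $C\delta\le pm\le pN$, so this term is at most
\[
C'\min\big\{C^{-1/2},\ C^{-1}pm/\sqrt{1+pN}\big\}.
\]
For $C$ large, this is at most half of the main term.

Finally, if $p>p_*$, then Chebyshev's inequality gives $\Prob(iS_{a,b}\le0)\le Np/(pm)^2\le1/(p_*C^2)\le1/4$ for $C$ large. Thus $i\mu\ge1/2$.
\end{proof}

\end{document}
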